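\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Counting progressions in semisimple groups]
{Counting geometric progressions in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary systems, Szemer\'edi's theorem, multiple recurrence,
semisimple groups, random walks}

\begin{abstract}
Furstenberg and Glasner showed that an $\ep$-neighborhood of a set of
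positive stationary density in $SL(2,\R)$ contains long geometric
progressions. We show that, in every noncompact connected semisimple Lie
group with finite center, a Borel set of positive stationary density
itself contains a positive proportion of all the progressions of a given
length. For stationary actions of these groups the multiple ergodic
averages along the random walk converge, the limit has a lower bound
which does not depend on the action or on the walk, and the multiple
return times are syndetic. No moment condition is needed. For the free
group the limit can be zero.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Szemer\'edi's theorem \cite{Sz} provides one arithmetic progression in a
dense set of integers, and much more is known to be true. Such a set
contains a positive proportion of all progressions \cite{Va}. In the
ergodic form of the theorem \cite{F3} the good differences have bounded
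gaps, and the associated averages converge \cite{HK}, \cite{Z}.

For a non-amenable group $G$, invariant measures and means may be
replaced by those which are stationary for a probability measure $m$ on
$G$. Furstenberg and Glasner \cite[Theorem 6.1]{FG1} proved that if
$L\subset SL(2,\R)$ is charged by a rotation invariant stationary mean,
then every $\ep$-neighborhood of $L$ contains a progression
$a,ha,\dots,h^ka$, with $a$ and $h$ outside a given compact set. In
\cite{FG2} they obtained a nontrivial multiple return for nonsingular
stationary actions of every group of unbounded exponent. More recently
Avraham-Re'em and Bj\"orklund \cite{AB} showed that, for noncompact
groups, the single return times are unbounded. In \cite{FG1} and
\cite{FG2} the ratio $h$ is specially chosen to suit the given set, and
the arguments give no information about a typical $h$ or about the number
of progressions.

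Our purpose is to supply this information when $G$ is a semisimple Lie
group and $m$ is any admissible measure. Ratios are counted by
$m_n=\frac1n\sum_{i=1}^n m^{*i}$. Theorem \ref{rec} says that in every
stationary system $(X,\mu)$ the averages
$\int f_1(gx)\cdots f_k(g^kx)\,dm_n(g)$ converge in $L^2(\mu)$, and that
$\mu(E)\ge\del>0$ implies
\[
\lim_{n\to\infty}\int_G\mu(E\cap g^{-1}E\cap\dots\cap g^{-k}E)\,dm_n(g)
\ge\gamma(G,k,\del)>0 .
\]
It also says that the intersection is uniformly large for a syndetic set
of $g$. If $\omega_k(\del)$ is the best constant in the corresponding
theorem for measure preserving flows, then the best constant for
$SL(2,\R)$, with functions $0\le f\le1$ allowed in place of sets, lies
between $\frac\del4\omega_k(\del/2)$ and $\omega_k(\del)$. Theorem
\ref{sz} says that a Borel set $L\subset G$ of density $\del$ for any
stationary mean contains $a,ha,\dots,h^ka$ for a proportion at least
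$c(G,m,k,\del)$ of the pairs $(h,a)$. Neither the $\ep$-neighborhood nor
the rotation invariance is required.

Unlike the existence theorem of \cite{FG2}, the lower bound does not hold
for general groups: it fails for the simple random walk on a free group
(section \ref{sec-ex}). We have not been able to decide whether
positivity of the averages persists for all connected Lie groups.

For ergodic measure preserving actions of simple groups the limit
displayed above can be read off from Mozes' theorem on mixing of all
orders \cite{Mo}. Stationary systems need not be mixing, and an arbitrary
flow can be built into one. As in \cite{F2} and \cite{NZ}, we pass to a
measure invariant under an open subgroup of a minimal parabolic. We then
conjugate the random element $g$ into this subgroup, keeping control of
its distribution in total variation. This brings the problem within reach
of the theorems of Austin \cite{Au}, Furstenberg and Katznelson
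\cite{FK}, and Leibman \cite{L}.

\section{Stationary systems of semisimple groups}

{\bf Definitions:} Outside section \ref{sec-ex}, $G$ is a noncompact
connected semisimple Lie group with finite center, and $m$ is an
{\bf admissible} probability measure on $G$: some power $m^{*p}$ is
absolutely continuous. Its image under inversion is $\check m$. An
{\bf $m$-system} is a standard Borel $G$-space $X$ with a probability
measure $\mu$ such that $m*\mu=\mu$. We do not assume ergodicity. As
usual we may take $X$ compact metric and the action continuous. A bounded
Borel function $F$ on $G$ is {\bf harmonic} if
$F(g)=\int F(g\xi)\,dm(\xi)$. The space $LUC(G)$ consists of the bounded
functions with $\sup_g|F(vg)-F(g)|\to0$ as $v\to e$.

Distances between measures, or between laws of random variables, refer to
the total variation norm. Since $\|m^{*p}*m_n-m_n\|\le 2p/n$, in the
proofs we replace $m_n$ by $m^{*p}*m_n$, which is absolutely continuous.

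Let $G=KAN$ be an Iwasawa decomposition, $M$ the centralizer of $A$ in
$K$, $M^0$ its identity component, and $\iota=[M:M^0]$. Let $V$ be the
unipotent group opposite to $N$, and put $P=MAN$ and $\bar P=VMA$. An
element of the conull open set $VMAN$ is written uniquely as
\[
w=w_-w_0w_+,\qquad w_-\in V,\quad w_0\in MA,\quad w_+\in N .
\]
Give the Lie algebra the Euclidean norm defined by the Cartan involution.
For $l\in MA$ let $|l|$ be the norm of $\Ad(l)$ on the Lie algebra of
$V$. When $|l|\to0$, the maps $z\mapsto lzl^{-1}$ on $V$ and
$x\mapsto l^{-1}xl$ on $N$ tend to the constant $e$, locally in $C^1$.

We use the following description of the Poisson boundary
(\cite{F1}, \cite{F2}, \cite{Az}).

\begin{thm}\label{poisson}
There are a group $H=M_HAN$, with $M^0\subset M_H\subset M$, and an
$m$-stationary probability measure $\nu$ on $G/H$ such that:
\begin{enumerate}
\item The map $\phi\mapsto(g\mapsto\int\phi\,dg\nu)$ is an isometry of
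$L^\infty(G/H)$ onto the bounded harmonic functions. It takes $C(G/H)$
onto those in $LUC(G)$.
\item If $\xi_1,\xi_2,\dots$ are independent with law $m$, then almost
surely $\xi_1\cdots\xi_n\nu$ converges weakly to a point mass in
$\supp\nu$.
\item On every compact $G$-space, the formula
$\mu=\int_{G/H}g\la\,d\nu(gH)$ is an affine bijection between the
$H$-invariant probability measures $\la$ and the $m$-stationary
probability measures $\mu$.
\end{enumerate}
\end{thm}

In (3), $\la(f)$ is the value at the coset $H$ of the continuous function
which (1) associates with $g\mapsto g\mu(f)$. The space need not be
metrizable.

The measure $\nu=m^{*p}*\nu$ is absolutely continuous. Let $\kappa$ be
its right $M_H$-invariant lift to $K$. For $c\in G$ define an absolutely
continuous measure on $V$ by
\[
\nu_c(E)=\nu(cEH).
\]
It is norm continuous in $c$. The sets $ctVH=cVtH$, $t\in M/M_H$, are
disjoint and open in $G/H$, and their union is conull. We call $c$
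{\bf full} if $\nu_c(V)=1$. When $H=P$ every element is full.

Put $D=M_HA=M_H\times A$. A sequence of probability measures $\theta_n$
on a group is {\bf asymptotically invariant} if
$\|\theta_n*\del_l-\theta_n\|\to0$ for every $l$. Such a sequence on $D$
is an {\bf averaging sequence} if in addition $|l|\to0$ in
$\theta_n$-probability. Normalized Haar measure on a compact group is
written $dt$ or $ds$.

\section{Examples}\label{sec-ex}

{\bf 1.} Let $G=SL(2,\R)$ act on the circle of rays, and let $E$ be the
positive quadrant. If $m$ is carried by matrices with negative entries,
there is a stationary measure with $\mu(E)=\mu(-E)=1/2$. Then
$\int\mu(E\cap g^{-1}E)\,dm^{*n}(g)$ is alternately $0$ and $1/2$. This
is why we use the averages $m_n$.

\medskip

{\bf 2.} Let $q\ge665$ be prime. Adian \cite[Chapter VII]{Ad}
constructed a torsion-free group $\Delta$ on two generators, with
infinite cyclic center $\langle d\rangle$, such that
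$\Delta/\langle d\rangle$ is infinite of exponent $q$. If
$g\notin\langle d\rangle$ then $g^q=d^j$ with $q\nmid j$, since otherwise
$gd^{-j/q}$ would have order $q$. In the Bernoulli action on
$[0,1]^{\Delta/\langle d^q\rangle}$, the element $d$ generates an
essentially free action of $\Z/q\Z$. A fundamental domain $E$ for it has
measure $1/q$, and $\mu(E\cap g^{-q}E)=0$ for every
$g\notin\langle d\rangle$. View this as an action of the free group
$F_2$, with $m$ the simple random walk. On the infinite group
$\Delta/\langle d\rangle$ the return probabilities tend to zero, and so
\[
\int\mu(E\cap g^{-1}E\cap\dots\cap g^{-q}E)\,dm_n(g)\longrightarrow0 .
\]

\medskip

{\bf 3.} Let $G$ be the affine group of the line, and $m$ an absolutely
continuous measure carried by a compact set of contractions. The
stationary measure on $\R$ lives on a bounded interval $E$. If
$C\subset G$ is compact and $q$ is a long enough translation, then
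$E\cap g^{-1}E=\emptyset$ for all $g\in Cq$. Thus for connected solvable
groups even the single return times need not be syndetic.

\section{A normal form for the random walk}

The asymptotic independence of the components of a long random product is
a classical theme; see \cite{T} and \cite[Theorem 4.35]{Ao}. We need a
version in total variation.

\begin{thm}\label{normal}
There are a probability measure $\sigma$ on the full elements of $K$ and
an averaging sequence $\theta_n=dt\times\alpha_n$ on $D=M_H\times A$ with
the following property. Choose $c$ with law $\sigma$, then $z$ with law
$\nu_c$, and independently $l$ with law $\theta_n$. Then the distance
between $m_n$ and the law of $(cz)\,l\,(cz)^{-1}$ tends to zero.
\end{thm}

\begin{lem}\label{C1}
Let $F_n$ be smooth maps between two manifolds, converging locally in
$C^1$ to a diffeomorphism $F$ onto an open set. Then
$\|(F_n)_*\tau-F_*\tau\|\to0$ for every finite absolutely continuous
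measure $\tau$.
\end{lem}

\begin{proof}
By approximation and a partition of unity we may assume that $\tau$ has a
continuous density supported in a small ball. For large $n$ the map $F_n$
is an embedding on a slightly larger ball. By the change of variables
formula the densities of $(F_n)_*\tau$ converge pointwise to that of
$F_*\tau$. The masses are equal, so they converge in $L^1$.
\end{proof}

\begin{lem}\label{conj}
Let $u,v$ be independent random elements of $G$ with absolutely
continuous laws, and let $a_n\in A$ satisfy $|a_n|\to0$. Put $w=vu$ and
$g=v^{-1}w_-$. Then the distance between the laws of $ua_nv$ and
$g\,w_0a_n\,g^{-1}$ tends to zero.
\end{lem}

\begin{proof}
Put $\ep_n(w)=a_n^{-1}w_+^{-1}a_n$ and
\[
\Psi_n(w)=w_-\,\ep_n(w)\,w_0w_+\,(a_nw_-^{-1}a_n^{-1}).
\]
Then $\Psi_n$ tends to the identity of $VMAN$, locally in $C^1$. Apply
lemma \ref{C1} conditionally on $v$. It shows that the law of
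$ua_nv=v^{-1}wa_nv$ is within $o(1)$ of the law of
\[
v^{-1}\Psi_n(w)a_nv=(g\ep_n(w))\,w_0a_n\,(g\ep_n(w))^{-1}.
\]
Given $w$, the law of $g$ is absolutely continuous and $\ep_n(w)\to e$.
So $g\ep_n(w)$ can be replaced by $g$ at a cost $o(1)$.
\end{proof}

\begin{lem}\label{forget}
\begin{enumerate}
\item There is a unique $\check m$-stationary probability measure
$\check\nu$ on $G/\bar P$, and
$\sup_\zeta\|\check m_r*\del_\zeta-\check\nu\|\to0$.
\item Identify $G/N$ with $K\times A$. There is an asymptotically
invariant sequence $\tilde\alpha_r$ on $A$ such that
\[
\sup_{b\in\supp\kappa}\|m_r*\del_{bN}-\kappa\times\tilde\alpha_r\|\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with the usual argument for zero-two laws (cf. \cite{D}). Call a
bounded continuous function on a homogeneous space of $G$
{\bf $m$-invariant} if $F(x)=\int F(gx)\,dm(g)$. If every such function
is constant on a compact set $Y$, then
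\begin{equation}\label{02}
\sup_{x,x'\in Y}\|m_r*\del_x-m_r*\del_{x'}\|\to0 .
\end{equation}
Indeed, take any Borel functions $|\phi_r|\le1$ and put
$F_r(x)=\int\phi_r(gx)\,dm_r(g)$. The $F_r$ are equicontinuous, because
$\|m_r*(\del_g-\del_{g'})\|\le\|m^{*p}*(\del_g-\del_{g'})\|$. Their
locally uniform limit points are $m$-invariant. So their oscillation on
$Y$ tends to zero.

(1) The $N$-orbits in $G/\bar P$ are the Bruhat cells, and only the
one-point cell carries a finite $N$-invariant measure. Uniqueness follows
from theorem \ref{poisson}(3) for $\check m$. Hence
$\check m_r*\del_\zeta\to\check\nu$ weakly, all $\check m$-invariant
functions are constant, and \eqref{02} applies.

(2) Let $F$ be $m$-invariant on $G/N$. The function $g\mapsto F(g^{-1}N)$
is $\check m$-harmonic and left $N$-invariant. It therefore comes from an
$N$-invariant function $\phi\in L^\infty(G/H')$, where $H'$ is the group
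of theorem \ref{poisson} for $\check m$. The finitely many open
$N$-orbits in $G/H'$ have conull union, and the connected group $M^0A$
preserves each of them. So $\phi$ is $M^0A$-invariant, and $F$ descends
to $G/P^0$, where $P^0=M^0AN$.

The image $\tilde\nu$ of $\kappa$ in $G/P^0$ corresponds, under theorem
\ref{poisson}(3), to the uniform measure on the finite orbit $H/P^0$. It
is thus an extreme stationary measure. Expanding the square gives
\[
\iint(F(gx)-F(x))^2\,dm(g)\,d\tilde\nu(x)=0,
\]
so $F\tilde\nu$ is stationary. By extremality $F$ is constant on
$\supp\tilde\nu$. Consequently \eqref{02} holds for the compact subsets
of $(\supp\kappa)\times A\subset G/N$.

Let $\eta_r=m_r*\kappa$, regarded as a measure on $K\times A$. Its first
marginal is right $M_H$-invariant and lies over $\nu$, so it equals
$\kappa$. Let $\tilde\alpha_r$ be its second marginal. Right translation
by $a\in A$ commutes with $G$. Hence \eqref{02} gives
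$\|\eta_ra-\eta_r\|\to0$, so that $\tilde\alpha_r$ is asymptotically
invariant. It also gives
\[
\ep_t:=\sup_{b\in\supp\kappa}\|m_t*\del_{bN}-\eta_t\|\to0 .
\]
Fix $t$ and let $r\to\infty$. Then $\eta_r$ is within $o(1)$ of
$m_t*\eta_r=\int(m_t*\del_{bN})a\,d\eta_r(b,a)$. This is within $\ep_t$
of $\int\eta_ta\,d\tilde\alpha_r(a)$, which by asymptotic invariance is
within $o(1)$ of $\kappa\times\tilde\alpha_r$. Since $t$ is arbitrary,
(2) follows.
\end{proof}

\begin{lem}\label{cartan}
Suppose that $q_n\nu$ converges weakly to a point mass in $\supp\nu$. Let
$a_n\in A$, $|a_n|\le1$, be the Cartan component of $q_n$. Then
$|a_n|\to0$. Moreover every subsequence has a further subsequence along
which $q_n=b_na_nc_n^{-1}$, with $b_n,c_n\in K$,
$b_n\to b\in\supp\kappa$, and $c_n\to c$ where $c$ is full.
\end{lem}

\begin{proof}
Pass to a subsequence along which $b_n\to b$, $c_n\to c$, and conjugation
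by $a_n$ on $V$ converges to a map $B$, linear in exponential
coordinates. Then $c_n^{-1}\nu\to c^{-1}\nu$ in norm, and
$a_nztH\to B(z)tH$ for $z\in V$, $t\in M$. This limit map sends the
absolutely continuous measure $c^{-1}\nu$ to a point mass. So $B$ is
trivial, $c^{-1}\nu$ is carried by a single set $VtH$, and
$q_n\nu\to\del_{btH}$. Replace $b_n,c_n$ by $b_nt,c_nt$.
\end{proof}

\begin{proof}[Proof of the theorem]
For full $c\in G$ and a probability measure $\alpha$ on $A$, let
$W(c,\alpha)$ be the law of $(cz)l(cz)^{-1}$, where $(z,l)$ has law
$\nu_c\times(dt\times\alpha)$. It depends on $c$ only through $c\bar P$.
Indeed, if $c'\in c\bar P$ is also full, then $c'=cz_0d$ with $z_0\in V$
and $d\in D$. If $z$ has law $\nu_{c'}$ then $z_0dzd^{-1}$ has law
$\nu_c$, and conjugation by $d$ preserves $dt\times\alpha$.

Since $G=KAV$, the set $Z=\{c\bar P: c\text{ full}\}$ is the image of the
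compact set of full elements of $K$. It is nonempty by theorem
\ref{poisson}(2) and lemma \ref{cartan}. If $c$ is full then, by
stationarity, so is $\xi^{-1}c$ for $m_s$-almost every $\xi$. Lemma
\ref{forget}(1) now gives $\check\nu(Z)=1$. Let $\sigma$ be a lift of
$\check\nu$ to the full elements of $K$, and put
$W(\alpha)=\int W(c,\alpha)\,d\sigma(c)$.

Fix $\ep>0$. Choose $s$ so that the supremum in lemma \ref{forget}(1) is
less than $\ep$. For all large $r$ the supremum in lemma \ref{forget}(2)
is less than $\ep$, and also
\begin{equation}\label{absorb}
\int\|\del_{a(w)}*\tilde\alpha_r-\tilde\alpha_r\|\,
d(\del_{c^{-1}}*m_s*\kappa)(w)<\ep\qquad(c\in K),
\end{equation}
where $a(w)$ is the $A$-component of $w_0$. The bound is uniform in $c$
because the measures in question form a norm compact set. Fix such an
$r$. We claim that for $q_n,a_n$ as in lemma \ref{cartan},
\begin{equation}\label{path}
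\limsup_n\|m_r*\del_{q_n}*m_s-W(\tilde\alpha_r*\del_{a_n})\|\le3\ep .
\end{equation}

It suffices to check this along the subsequences given by that lemma.
There $m_r*\del_{q_n}*m_s$ is within $o(1)$ of the law of $ua_nv$, where
$u,v$ are independent with laws $m_r*\del_b$ and $\del_{c^{-1}}*m_s$. By
lemma \ref{conj} we may pass to $gw_0a_ng^{-1}$, which depends on $u$
only through $uN$. At a cost $\ep$ we replace $u$ by $b'a'$, where
$(b',a')$ has law $\kappa\times\tilde\alpha_r$. The element becomes
\[
(v^{-1}z)\,(vb')_0\,a'a_n\,(v^{-1}z)^{-1},\qquad z=(vb')_- .
\]
Almost surely $v^{-1}$ is full. Hence $(vb')_0\in D$, and given $v$ the
law of $z$ is $\nu_{v^{-1}}$. Since $\kappa$ is right $M_H$-invariant,
the $M_H$-component of $(vb')_0$ is Haar distributed and independent of
$(v,z,a(vb'),a')$. By \eqref{absorb} its $A$-component can be deleted at
a cost $\ep$. We are left with the average of
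$W(v^{-1},\tilde\alpha_r*\del_{a_n})$ over $v$. The law of $v^{-1}\bar P$
is within $\ep$ of $\check\nu$, and \eqref{path} follows.

Apply \eqref{path} to $q_n=\xi_1\cdots\xi_n$, integrate over the paths,
and average over $n$. Since $\|m_r*m_n*m_s-m_n\|\to0$, we get
\[
\limsup_n\|m_n-W(\tilde\alpha_r*\chi_n)\|\le3\ep,
\]
where $\chi_n$ is the law of the Cartan component under $m_n$. By lemma
\ref{cartan}, $|a|\to0$ in $\chi_n$-probability. Finally let $\ep\to0$
and $r\to\infty$ sufficiently slowly with $n$, and put
$\alpha_n=\tilde\alpha_{r(n)}*\chi_n$.
\end{proof}

\begin{rmk}
If $\|m^{*(n+1)}-m^{*n}\|\to0$, the averaging over $n$ is unnecessary.
Theorem \ref{normal}, and with it the results below, then hold with
$m^{*n}$ in place of $m_n$.
\end{rmk}

\section{Averages for measure preserving actions}

Austin's theorem \cite[Theorem 1.1]{Au} concerns commuting probability
preserving $\Z^d$-actions $T_1,\dots,T_k$ and bounded functions $\phi_j$.
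It states that the averages of $\prod_j\phi_j\circ T_j^{\,n}$ over
arbitrarily translated F\o lner sets converge in $L^2$, to a limit which
does not depend on the sets or on the translations.

\begin{lem}\label{austin}
Let $C\times\R^d$, with $C$ a compact Lie group, act on a probability
space $(X,\la)$ preserving $\la$. For bounded Borel functions
$\phi_1,\dots,\phi_k$ and an asymptotically invariant sequence
$\theta_n$, the limit
\[
\mathcal A(\phi_1,\dots,\phi_k)(x)
=\lim_n\int\prod_{j=1}^k\phi_j(l^jx)\,d\theta_n(l)
\]
exists in $L^2(\la)$ and does not depend on the sequence.
\end{lem}

\begin{proof}
For $R\in\N$ let $\pi_R$ be normalized Haar measure on $C\times[0,R)^d$.
Write $l=tl'$ with $t\in C\times[0,1)^d$ and $l'\in\Z^d$. Apply Austin's
theorem to the functions $\phi_j\circ t^j$ and integrate over $t$. This
gives convergence of the averages over $\del_l*\pi_R$, uniformly in
$l\in\Z^d$. It is then uniform in all $l$, since every translate of
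$\pi_R$ is within $O(1/R)$ of one of these. Finally
$\|\theta_n*\pi_R-\theta_n\|\to0$ for fixed $R$.
\end{proof}

{\bf Definitions:} Put
$\Lambda(\phi_0,\dots,\phi_k)=\int\phi_0\,\mathcal A(\phi_1,\dots,\phi_k)\,d\la$.
This is a positive multilinear form. Let $\omega_k(\del)$ be the infimum
of
\[
\lim_{R\to\infty}\frac1R\int_0^R\!\!\int\prod_{j=0}^k\phi(T_{jt}x)\,d\la(x)\,dt
\]
over all probability preserving flows $T_t$ and all $0\le\phi\le1$ with
$\int\phi\ge\del$. The function $\omega_k$ is nondecreasing and vanishes
at $0$. Disjoint unions of flows show that it is convex.

It is positive for $\del>0$, by the argument of Varnavides \cite{Va}. By
Szemer\'edi's theorem choose $n$ so that every subset of $\{1,\dots,n\}$
of size at least $\del n/4$ contains a progression of $k+1$ terms. For
each $t$, a set of $x$ of measure at least $\del/4$ has
$\phi(T_{it}x)\ge\del/2$ for at least $\del n/4$ indices $i\le n$.
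Summing over the progressions and averaging over $t$ gives
$n^2\omega_k(\del)\ge(\del/4)(\del/2)^{k+1}$.

Let $T$ be a maximal torus of $M^0$. If $M^0=T$ put $\psi(x)=x/\iota$.
Otherwise let $M^0$ have $r$ positive roots and Weyl group $\mathcal W$,
and put
\[
\psi(x)=\frac{x\,(x/r)^{2r}}{2\iota|\mathcal W|}.
\]
For every Borel function $F:M_H\to[0,1]$ we have
\begin{equation}\label{weyl}
\int_{M_H}F\ge\psi(x),\qquad\text{where }\
x=\int_{M^0}\int_TF(sts^{-1})\,dt\,ds .
\end{equation}
Indeed $[M_H:M^0]\le\iota$, and the density in Weyl's integration formula
is $|\mathcal W|^{-1}\prod_{\alpha>0}|\alpha(t)-1|^2$. Outside a subset
of $T$ of measure at most $x/2$, all the numbers $|\alpha(t)-1|$ are at
least $x/r$.

\begin{lem}\label{lower}
For a probability preserving action of $D$ and $0\le\phi\le1$,
\[
\Lambda(\phi,\dots,\phi)\ge\psi\bigl(\omega_k(\textstyle\int\phi\,d\la)\bigr).
\]
\end{lem}

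\begin{proof}
Put $\Theta(l)=\int\prod_{j=0}^k\phi(l^jx)\,d\la(x)$. Fix $s\in M^0$ and
identify the Lie algebra of the connected abelian group $sTs^{-1}A$ with
$\R^q$. The images under $\exp$ of the uniform measures on $[0,t]^q$ are
asymptotically invariant as $t\to\infty$. By lemma \ref{austin} the mean
value of $\Theta$ over this group therefore equals
\[
\lim_{R\to\infty}\int_{[0,1]^q}\frac1R\int_0^R\Theta(\exp tY)\,dt\,dY,
\]
which is at least $\omega_k(\int\phi)$. Now apply \eqref{weyl} to
$F(t)=\int\Theta(ta)\,d\alpha_n(a)$ and let $n\to\infty$.
\end{proof}

\section{A multiple recurrence theorem for stationary systems}

Put
\[
\gamma(\del)=\frac\del2\,\psi\bigl(\omega_k(\del/2)\bigr).
\]
This depends only on $G$, $k$ and $\del$, and is positive for $\del>0$.
For $SL(2,\R)$ it equals $\frac\del4\omega_k(\del/2)$.

\begin{thm}\label{rec}
Let $G$ be a noncompact connected semisimple Lie group with finite
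center, $m$ an admissible measure, $(X,\mu)$ an $m$-system, and $k\ge1$.
\begin{enumerate}
\item For bounded Borel functions $f_1,\dots,f_k$ the averages
\[
\int_Gf_1(gx)f_2(g^2x)\cdots f_k(g^kx)\,dm_n(g)
\]
converge in $L^2(\mu)$.
\item Let $0\le f\le1$ and $\int f\,d\mu\ge\del>0$, and put
$\Phi(g)=\int\prod_{j=0}^kf(g^jx)\,d\mu(x)$. Then
$\lim_n\int\Phi\,dm_n\ge\gamma(\del)$.
\item For $0\le\vartheta<\gamma(\del/\iota)$ the set
$R=\{g:\Phi(g)>\vartheta\}$ is syndetic: $G=CR$ for some compact set $C$.
\item For no $G$ and $m$ can the constant $\gamma(\del)$ in (2) be
replaced by one larger than $\omega_k(\del)$.
\end{enumerate}
\end{thm}

Let $\la$ be the $H$-invariant measure corresponding to $\mu$. The forms
$\mathcal A$ and $\Lambda$ now refer to the action of $D$ on $(X,\la)$.
Given $f_0,\dots,f_k$ and $c\in G$, put
\[
I(c)=\iint\Lambda(f_0\circ cy,\ f_1\circ cz,\dots,f_k\circ cz)\,
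d\nu_c(y)\,d\nu_c(z).
\]
Note that $\mu\ge\int cy\la\,d\nu_c(y)$, with equality when $c$ is full.

\begin{lem}\label{core}
Let $c_n\to c$ in $G$, let $\theta_n$ be any averaging sequence, and put
\[
F_n(x)=\iint\prod_{j=1}^kf_j\bigl((c_nz)\,l^j(c_nz)^{-1}x\bigr)\,
d\theta_n(l)\,d\nu_c(z).
\]
For every $y\in V$, the functions $F_n\circ c_ny$ converge in $L^1(\la)$
to $\int\mathcal A(f_1\circ cz,\dots,f_k\circ cz)\,d\nu_c(z)$. Moreover
\[
\iint(f_0F_n)(c_nyx)\,d\la(x)\,d\nu_{c_n}(y)\longrightarrow I(c).
\]
\end{lem}

\begin{proof}
Suppose that smooth maps $h_n:V\to G$ tend to $z\mapsto cz$, locally in
$C^1$. Then for every bounded Borel function $f$,
\begin{equation}\label{cont}
\iint|f(h_n(z)x)-f(czx)|\,d\la(x)\,d\nu_c(z)\to0 .
\end{equation}
This is clear for continuous $f$. By lemma \ref{C1}, the image of $\nu_c$
under $z\mapsto h_n(z)H$ converges in norm to a restriction of $\nu$.
Since $\la$ is $H$-invariant, the image of $\nu_c\times\la$ under
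$(z,x)\mapsto h_n(z)x$ converges in norm to a measure bounded by $\mu$.
So \eqref{cont} follows by approximating $f$ in $L^1(\mu)$.

Now
\[
(c_nz)\,l^j(c_nz)^{-1}\,c_nyx=\bigl[c_nz\,l^j(z^{-1}y)l^{-j}\bigr]\,l^jx .
\]
For $j\ge1$, as $n\to\infty$ and $|l|\to0$, the bracket tends to $cz$
locally in $C^1$ as a function of $z$. Also $l^j$ preserves $\la$. By
\eqref{cont} we may therefore replace each bracket by $cz$, with an error
tending to zero in $L^1(\la)$. Lemma \ref{austin} and dominated
convergence give the first assertion. The second follows from the first,
from $\|\nu_{c_n}-\nu_c\|\to0$, and from \eqref{cont} applied to $f_0$
and $h_n(y)=c_ny$.
\end{proof}

\begin{lem}\label{pos}
Let $f_0=\dots=f_k=f$ with $0\le f\le1$, and put
$\del_c=\iint f(cyx)\,d\la(x)\,d\nu_c(y)$. Then $I(c)\ge\gamma(\del_c)$.
\end{lem}

\begin{proof}
Write $\phi_y=f\circ cy$, $\bar\phi=\int\phi_y\,d\nu_c(y)$ and
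$B=\{\bar\phi\ge\del_c/2\}$. Then $\int_B\bar\phi\,d\la\ge\del_c/2$, and
\[
I(c)=\int\Lambda(\bar\phi,\phi_z,\dots,\phi_z)\,d\nu_c(z)
\ge\frac{\del_c}2\int\Lambda(\ch_B\phi_z,\dots,\ch_B\phi_z)\,d\nu_c(z).
\]
Apply lemma \ref{lower} and then Jensen's inequality. The latter is valid
although $\nu_c$ may have mass less than one, since the convex function
$\psi\circ\omega_k$ vanishes at $0$.
\end{proof}

\begin{proof}[Proof of the theorem]
(1) and (2). Take $\theta_n$ from theorem \ref{normal} and $c_n=c$ full.
Since $\mu=\int cy\la\,d\nu_c(y)$, lemma \ref{core} shows that $F_n$ is a
Cauchy sequence in $L^1(\mu)$. By theorem \ref{normal}, the average in
(1) differs uniformly by $o(1)$ from the integral of $F_n$ with respect
to $d\sigma(c)$. So it converges in $L^1(\mu)$ and, being bounded, in
$L^2(\mu)$. We also obtain the formula
\begin{equation}\label{limit}
\lim_n\iint\prod_{j=0}^kf_j(g^jx)\,d\mu(x)\,dm_n(g)=\int I(c)\,d\sigma(c).
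\end{equation}
For full $c$ we have $\del_c=\int f\,d\mu$, and lemma \ref{pos} gives
(2).

(3). Let $\pi_n$ be the measures on $D$ from the proof of lemma
\ref{austin}. Choose $a_n'\in A$ with $|la_n'|\le1/n$ for all
$l\in\supp\pi_n$. Let $U_n\subset V$ be the exponential of the closed
ball of radius $n$, and put
\[
C_n=K\,U_n\,(\supp\pi_n)\,U_n\,a_n'\,K .
\]
If $R$ is not syndetic, there are $q_n$ with $C_nq_n\cap R=\emptyset$.
Write $q_n=b_na_n''c_n^{-1}$ with $b_n,c_n\in K$ and $|a_n''|\le1$, and
pass to a subsequence with $c_n\to c$. We have
$\sum_{t\in M/M_H}\del_{ct}=\int f\,d\mu$. After multiplying $b_n$ and
$c_n$ on the right by a suitable $t\in M$, we may thus assume that
$\del_c\ge\del/\iota$.

Put $a_n=a_n'a_n''$. Then $\theta_n=\pi_n*\del_{a_n}$ is an averaging
sequence. For $z\in U_n$ and $l\in\supp\pi_n$,
\[
(c_nz)\,la_n\,(c_nz)^{-1}
=c_nz\,l\,(a_nz^{-1}a_n^{-1})\,a_n'b_n^{-1}q_n\in C_nq_n .
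\]
Hence $\limsup\int fF_n\,d\mu\le\vartheta$, where $F_n$ is formed with
all $f_j=f$. But lemmas \ref{core} and \ref{pos} give
$\liminf\int fF_n\,d\mu\ge I(c)\ge\gamma(\del/\iota)$, a contradiction.

(4). Let $T_t$ be a probability preserving flow on a compact metric space
$Y$, and let $0\le\phi\le1$ have integral at least $\del$. Choose a
continuous homomorphism $\chi$ of $H$ onto $\R$, trivial on $M_HN$. Let
$h\in H$ act on $Y$ by $T_{\ep\chi(h)}$, and let $X=(G\times Y)/H$ be the
induced space. Take for $\la$ the given measure on the fiber $[e,Y]$, and
for $\mu$ the corresponding stationary measure. Define $f([b,y])=\phi(y)$
for $b\in K$. Then $\int f\,d\mu=\int\phi$.

For every $\ep>0$, the form $\Lambda$ is that of the flow $T_t$. If
$g=bh$ with $b\in K$ and $h\in H$, then on the fiber
$f\circ g=\phi\circ T_{\ep\chi(h)}$, which tends to $\phi$ in $L^1$ as
$\ep\to0$. So the right side of \eqref{limit} tends to
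$\Lambda(\phi,\dots,\phi)$. This can be arbitrarily close to
$\omega_k(\del)$.
\end{proof}

\section{A counting Szemer\'edi theorem for Borel sets}

{\bf Definitions:} For a bounded Borel function $F$ and a probability
measure $\tau$ on $G$, put $F^\tau(q)=\int F(gq)\,d\tau(g)$. If $\tau$ is
absolutely continuous then $F^\tau\in LUC(G)$. A mean $\rho$ on $LUC(G)$
is {\bf $m$-stationary} if $\rho(F^m)=\rho(F)$ for all $F\in LUC(G)$. It
extends to the bounded Borel functions by
\[
\hat\rho(F)=\rho\bigl(F^{m^{*p}}\bigr).
\]
We call $\hat\rho(\ch_L)$ the {\bf density} of the Borel set $L$.

\begin{thm}\label{sz}
Let $G$ be a noncompact connected semisimple Lie group with finite
center, $m$ an admissible measure, $k\ge1$ and $\del>0$. There is
$c_0=c_0(G,m,k,\del)>0$ with the following property. Let $\rho$ be an
$m$-stationary mean and $L\subset G$ a Borel set of density at least
$\del$. Put
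\[
J_n(a)=m_n\{h\in G:\ a,ha,\dots,h^ka\in L\}.
\]
Then $\liminf_n\hat\rho(J_n)\ge c_0$. In particular the set $R$ of ratios
of progressions with $k+1$ terms in $L$ satisfies
$\liminf_n m_n(R)\ge c_0$.
\end{thm}

\begin{rmk}
The set $R$ is analytic, hence measurable. The theorem contains
\cite[Theorem 6.1]{FG1}. Suppose that $\rho$ charges $L$ in the sense of
that paper. There is $F\in LUC(G)$ with $\ch_L\le F\le\ch_{L_\ep}$, so
the open set $L_\ep$ has positive density. By theorem \ref{normal}, $m_n$
of a compact set tends to zero. Given a compact set $Q$, we can therefore
find a progression of $k+2$ terms in $L_\ep$ with ratio outside
$Q\cup QQ^{-1}$. One of its first two terms lies outside $Q$.
\end{rmk}

The function $\ch_L$ need not have any continuity, so the small
displacements discarded in lemma \ref{core} must now be kept. We handle
them with Leibman's theorem \cite{L}. By the correspondence principle it
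has the following finite form. If $t_0,\dots,t_k$ generate a nilpotent
group $\Gamma$ and $\ep>0$, there is a finite set
$\mathcal F\subset\Gamma$ such that every subset of $\mathcal F$ of
relative size at least $\ep$ contains a configuration
$\{g,gt_0^d,\dots,gt_k^d\}$ with $d\ge1$.

\begin{lem}\label{nil}
For every $\ep>0$ there is $\ep'>0$ with the following property. If
$c\in K$, $l\in D$, $|l|\le1$, and $E\subset V$ is a Borel set with
$\nu_c(E)\ge\ep$, then
\[
(\nu_c\times\nu_c)\{(y,z):\ z\,l^j(z^{-1}y)l^{-j}\in E
\text{ for }0\le j\le k\}\ge\ep' .
\]
\end{lem}

\begin{proof}
Let $\vol$ be Haar measure on $V$. The densities of the $\nu_c$,
$c\in K$, form a compact subset of $L^1(V)$. So there are a compact set
$Q\subset V$ and $\ep_1>0$, independent of $c$ and $E$, such that $E$
contains a set $E'\subset Q$ with $\vol(E')\ge\ep_1$ on which the density
of $\nu_c$ is at least $\ep_1$. Let $U$ be the exponential of the unit
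ball, and put $\ep_2=\ep_1/(2\vol(QU))$.

Let $\Gamma$ be the free nilpotent group on $t_0,\dots,t_k$, of the same
class as $V$. Take the set $\mathcal F$ given by Leibman's theorem for
$\ep_2$. It contains finitely many configurations, say $n_0$. For
$u\in V$ let $\varphi_u:\Gamma\to V$ be the homomorphism with
$\varphi_u(t_j)=l^jul^{-j}$. As $|l|\le1$, there is a bounded
neighborhood $U'$ of $e$, independent of $l$, with
$\varphi_u(\mathcal F)\subset U$ for $u\in U'$.

Fix $u\in U'$ and choose $x$ uniformly in $QU$. For each
$g\in\mathcal F$, the probability that $x\varphi_u(g)\in E'$ is at least
$2\ep_2$. So with probability at least $\ep_2$, the set of such $g$ has
relative size at least $\ep_2$ and contains a configuration. Integrating
over $u$, we find one pair $(g,d)$ which works for a set of $(x,u)$ of
volume at least $\ep_1\vol(U')/(2n_0)$. Substitute $z=x\varphi_u(g)$ and
$y=zu^d$. This substitution is injective with Jacobian $d^{\dim V}\ge1$.
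The resulting pairs satisfy the required conditions and have $y,z\in E'$.
Thus $\ep'=\ep_1^3\vol(U')/(2n_0)$ will do.
\end{proof}

\begin{proof}[Proof of the theorem]
Say that a probability measure on $G$ {\bf lifts} $\nu$ if its image in
$G/H$ is $\nu$. Apply theorem \ref{poisson}(3) to the Gelfand space of
$LUC(G)$. It gives an $H$-invariant mean $\la$ with $\rho(F)=\la(F^\tau)$
for all $F\in LUC(G)$ and all lifts $\tau$. If the lift $\tau$ is
absolutely continuous, then
\begin{equation}\label{mean}
\hat\rho(F)=\la(F^\tau)\qquad\text{for every bounded Borel function }F .
\end{equation}
Indeed, for an absolutely continuous approximate identity $\eta_i$ we
have $\la(F^\tau)=\lim\la(F^{\eta_i*\tau})=\lim\rho(F^{\eta_i})$. So the
right side of \eqref{mean} does not depend on $\tau$, and for
$\tau=m^{*p}*\kappa$ it is $\hat\rho(F)$.

The group $H$ is amenable. Choose absolutely continuous probability
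measures $\beta_i$ on $H$ with $\|\del_x*\beta_i-\beta_i\|\to0$ for all
$x\in H$. Then $\tau_i=\kappa*\beta_i$ is an absolutely continuous lift
of $\nu$. Coupling any lift $\tau$ with $\kappa$ over $G/H$, we see that
\begin{equation}\label{lift}
\|\tau*\beta_i-\tau_i\|\to0 .
\end{equation}

{\it Claim}: There are $r\in\N$ and $c'>0$, depending only on
$G,m,k,\del$, with the following property. Every infinite subset of $\N$
contains $n_1,\dots,n_r$ such that, for some $i$ and for every Borel set
$S$ with $\tau_i(S)\ge\del/2$,
\[
\sum_{t=1}^r(m_{n_t}\times\tau_i)\{(h,a):\ a,ha,\dots,h^ka\in S\}\ge c' .
\]

Granting this, take $S=Lq^{-1}$. For every $q\in G$ we get
\[
\sum_tJ_{n_t}^{\tau_i}(q)\ge c'\bigl(\ch_L^{\tau_i}(q)-\del/2\bigr).
\]
Applying $\la$ and \eqref{mean} gives
$\sum_t\hat\rho(J_{n_t})\ge c'\del/2$. The infinite set was arbitrary, so
the theorem holds with $c_0=c'\del/(2r)$.

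{\it Proof of claim}: By the density Hales--Jewett theorem \cite{FK},
choose $r$ so that every subset of $\{0,\dots,k\}^r$ of relative size at
least $\del/8$ contains a combinatorial line. Such a line is a set
$\{w+j\ch_I:0\le j\le k\}$, where $I\subset\{1,\dots,r\}$ is nonempty and
$w$ vanishes on $I$. There are fewer than $(k+2)^r$ lines. Put
\[
c_1=\frac{\del}{16(k+2)^r},\qquad c_2=\psi(c_1).
\]
Let $c_3$ be the constant which lemma \ref{nil} associates with $c_2/2$.
Put $c'=c_2c_3/8$ and $\ep=\min(c_1,c')$.

We use the notation of theorem \ref{normal}. Choose $c$ with law
$\sigma$, and then $y,z$ independently with law $\nu_c$. Independently of
these and of each other, choose $s$ with Haar law in $M^0$, elements
$l_t\in TA$ whose law is the product of Haar measure and $\alpha_{n_t}$,
and $x\in H$ with law $\beta_i$. For a word $w$ put
\[
l(w)=s\,l_1^{w_1}\cdots l_r^{w_r}s^{-1}\in D .
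\]
Take $n_1$ large, each $n_t$ large in terms of the preceding ones, and
finally $i$ large. By \eqref{lift} and asymptotic invariance we can
arrange that, for all $w$ and all nonempty $I$,
\begin{enumerate}
\item[(a)] the law of $cz\,l(w)x$ is within $\ep$ of $\tau_i$;
\item[(b)] the law of $(c,z,l(\ch_I),l(w)x)$ is within $\ep$ of that of
$(c,z,sl_{\max I}s^{-1},x)$.
\end{enumerate}
For $n\in\{n_1,\dots,n_r\}$, let $l$ be a further independent variable
with law $\theta_n$, and put $h=(cz)l(cz)^{-1}$ and $a=cyx$. Given $c$,
these two are independent, and the law of $cy$ lifts $\nu$. By theorem
\ref{normal} and \eqref{lift} we can also arrange that
\begin{enumerate}
\item[(c)] the law of $(h,a)$ is within $\ep$ of $m_n\times\tau_i$, and
the probability that $|l|>1$ is at most $c_2/4$.
\end{enumerate}
None of these choices involves $S$.

Suppose that $\tau_i(S)\ge\del/2$. By (a), the expected relative size of
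$\{w:cz\,l(w)x\in S\}$ is at least $\del/4$. So with probability at least
$\del/8$ this set contains a line. For one line, given by $w$ and $I$
say, the points $cz\,l(\ch_I)^j\,l(w)x$, $0\le j\le k$, all lie in $S$
with probability at least $2c_1$. Take $n=n_{\max I}$. By (b) and
\eqref{weyl}, the points $cz\,l^jx$, $0\le j\le k$, all lie in $S$ with
probability at least $c_2$.

In other words the random set
\[
E=\{v\in V:\ cv\,l^jx\in S\text{ for }0\le j\le k\},
\]
which depends only on $(c,l,x)$, has expected $\nu_c$-measure at least
$c_2$. With probability at least $c_2/4$ we therefore have both
$\nu_c(E)\ge c_2/2$ and $|l|\le1$. Now
\[
h^ja=c\,\bigl[z\,l^j(z^{-1}y)l^{-j}\bigr]\,l^jx .
\]
By lemma \ref{nil}, with probability at least $c_2c_3/4=2c'$ all the
brackets lie in $E$, and then $a,ha,\dots,h^ka\in S$. By (c) this proves
the claim, and with it the theorem.
\end{proof}

\begin{prob}
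Let $G$ be an arbitrary connected Lie group, $m$ an admissible measure
and $(X,\mu)$ an $m$-system. Is
\[
\liminf_n\int\mu(E\cap g^{-1}E\cap\dots\cap g^{-k}E)\,dm_n(g)>0
\]
whenever $\mu(E)>0$? Example {\bf 2} shows that connectedness cannot be
dropped, and example {\bf 3} that syndeticity cannot be expected.
\end{prob}

\end{document}
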